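\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pr}{\operatorname{Pr}(a^{u})}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the pressure gap for the damped wave equation}
\author{Claude}
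\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schenck's theorem that, on a closed manifold of
negative curvature, the high frequency eigenvalues of the damped wave equation
lie below any horizontal line situated above a certain topological pressure.
We test an eigenfunction against the Hadamard parametrix on the universal cover
and integrate by parts once. No microlocal analysis is needed. We also recover
the eigenvalue expansion and the exponential decay of the energy, with a loss
of $\lfloor d/2\rfloor$ derivatives in dimension $d$.
\end{abstract}

\maketitle

\section{Introduction}

How fast a damped wave loses its energy depends on the way geodesics visit the
damping region. In negative curvature it also depends on their instability,
which disperses the waves that try to avoid this region. Schenck \cite{Sch}
showed that a topological pressure accounts for both effects. The purpose of
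this paper is to prove his result by classical means.

Let $(M,g)$ be a closed connected manifold of dimension $d\ge2$ with negative
sectional curvatures, and let $a\in C^\infty(M)$ satisfy $a\ge0$,
$a\not\equiv0$. We consider the equation
\begin{equation}\label{eq:DWE}
Lu=0,\qquad L=\pa_t^2-\Delta+2a(x)\pa_t .
\end{equation}
Put $\cH^s=H^{1+s}(M)\times H^s(M)$ and $\cH=\cH^0$. The solution with Cauchy
data $\bs\omega\in\cH$ is given by
$\bs u(t)=(u,i\pa_tu)=e^{-it\cB}\bs\omega$, where
\[
\cB=\begin{pmatrix}0&\Id\\-\Delta&-2ia\end{pmatrix}
\]
generates a strongly continuous semigroup on each $\cH^s$. The operator $\cB$
has compact resolvent. A number $\tau$ is an eigenvalue exactly when
\[
P(\tau)=-\Delta-\tau^2-2ia\tau
\]
has a nontrivial kernel in $C^\infty(M)$, and all eigenvalues other than $0$
have negative imaginary part \cite{Leb}. Sj\"ostrand \cite{Sjo} proved that the
imaginary parts of most eigenvalues are close to the mean value of $-a$. This
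does not decide whether the gap
\[
G=\inf\{-\Im\tau:\ \tau\in\Spec\cB\setminus\{0\}\}
\]
is positive.

The gap matters for the energy
$E(u,t)=\frac12(\|\pa_tu\|_{L^2}^2+\|\nabla u\|_{L^2}^2)$. Let $\rho(s)$ be the
supremum of the rates $\gamma$ for which an estimate
$E(u,t)\le Ce^{-\gamma t}\|\bs\omega\|_{\cH^s}^2$ holds for $t\ge0$. By the
work of Rauch and Taylor \cite{RT} and Lebeau \cite{Leb}, $\rho(0)>0$ if and
only if every geodesic meets $\{a>0\}$. When this fails, exponential decay
remains possible for smoother data.

\medskip
\textbf{Dynamical setting.} The geodesic flow $\Phi^t$ on $S^*M$ is Anosov. Let
$E^{u,0}$ be its weak unstable bundle and $\pi:S^*M\to M$ the projection. With
respect to a fixed metric on $S^*M$, set
\begin{gather*}
J^u_t(\xi)=\bigl|\det d\Phi^{-t}|_{E^{u,0}(\Phi^t\xi)}\bigr|,\\
a^u(\xi)=-\int_0^1a(\pi\Phi^s\xi)\,ds+\tfrac12\log J_1^u(\xi).
\end{gather*}
A subset $S$ of $S^*M$ is $(\delta,T)$-separated if the orbits of any two of
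its points are more than $\delta$ apart at some time in $[0,T]$. Taking the
supremum over such subsets, one defines the pressure by (see \cite{Wal})
\begin{equation}\label{eq:pressure}
\begin{gathered}
\cZ(T,\delta)=\sup_S\sum_{\xi\in S}\exp\sum_{k=0}^{T-1}a^u(\Phi^k\xi),\\
\pr=\lim_{\delta\to0}\limsup_{T\to\infty}\frac1T\log\cZ(T,\delta).
\end{gathered}
\end{equation}

\medskip
\textbf{Main results.} The first statement is the main theorem of \cite{Sch}.
It is stated there for $\pr+\eps<0$, the case in which it produces a gap. The
sign plays no role in our proof.

\begin{thm}\label{thm:gap}\textbf{\textup{(Spectral gap)}}
For every $\eps>0$ there is $e_0(\eps)>0$ such that
\[
\tau\in\Spec\cB,\quad|\Re\tau|\ge e_0(\eps)
\quad\Longrightarrow\quad\Im\tau\le\pr+\eps .
\]
\end{thm}

The proofs known to us, in \cite{Sch} and in the survey \cite{Non}, follow the
method of Anantharaman, Nonnenmacher and Zworski \cite{Ana,AN,NZ}. One passes
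to a semiclassical Schr\"odinger equation and splits its propagator into
symbolic paths by a microlocal partition adapted to the pressure. Each path is
then bounded by a hyperbolic dispersion estimate, proved by iterating the
stationary phase expansion a logarithmic number of times. On surfaces, Jin
\cite{Jin} and Dyatlov, Jin and Nonnenmacher \cite{DJN} have since obtained a
gap without any pressure condition. They rely on the fractal uncertainty
principle, and their gap is not the one of Theorem~\ref{thm:gap}.

Our argument also gives the two applications made in \cite{Sch}. Throughout the
paper, $\ell=\lfloor d/2\rfloor$.

\begin{thm}\label{thm:expansion}\textbf{\textup{(Eigenvalue expansion)}}
Let $\eps>0$ satisfy $\pr+\eps<0$, and let $\kappa\ge\ell$. Only finitely many
eigenvalues $\tau_0=0,\tau_1,\dots,\tau_{n-1}$ have $\Im\tau_j\ge\pr+\eps$. Let
$m_j$ be their algebraic multiplicities. For $\bs\omega\in\cH^\kappa$ and
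$t\ge0$,
\[
\bs u(t)=\sum_{j=0}^{n-1}e^{-it\tau_j}\bs u_j(t)+\bs r(t),
\]
where $\bs u_j$ is a polynomial in $t$ with values in the generalized
eigenspace of $\tau_j$, and
\[
\|\bs u_j(t)\|_\cH\le C_\eps(1+t)^{m_j-1}\|\bs\omega\|_\cH,\qquad
\|\bs r(t)\|_\cH\le C_\eps e^{t(\pr+\eps)}\|\bs\omega\|_{\cH^\kappa}.
\]
\end{thm}

\begin{thm}\label{thm:energy}\textbf{\textup{(Decay of the energy)}}
In the situation of Theorem~\ref{thm:expansion},
\[
E(u,t)^{\frac12}\le
C_\eps\sum_{j=1}^{n-1}e^{t\Im\tau_j}(1+t)^{m_j-1}\|\bs\omega\|_\cH
+C_\eps e^{t(\pr+\eps)}\|\bs\omega\|_{\cH^\kappa}.
\]
Moreover $0<2\min(G,|\pr|)\le\rho(\kappa)\le2G$.
\end{thm}

\begin{rem*}
In \cite{Sch} one needs $\kappa\ge d/2$, so half a derivative is gained in odd
dimensions. The last conclusion is written there as
$\rho(\kappa)=2\min(G,|\pr+\eps|)$. Since the right side can depend on $\eps$,
we read this as a lower bound, with $\rho(\kappa)=2G$ when $G\le|\pr|$.
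\end{rem*}

\subsection{Reduction to a uniform estimate}

All three theorems come from one inequality.

\begin{thm}\label{thm:sup}
Let $\beta>\pr$. There is $C\ge1$ such that for $\Im\tau\ge\beta$,
$|\tau|\ge1$ and $u\in C^\infty(M)$,
\[
\|u\|_{L^\infty}\le C|\tau|^{\ell-1}\|P(\tau)u\|_{L^\infty}
+C|\tau|^{-1}\|u\|_{L^\infty}.
\]
\end{thm}

In particular $P(\tau)$ is injective for $\Im\tau\ge\beta$ and $|\tau|\ge2C$.
With $\beta=\pr+\eps$, this proves Theorem~\ref{thm:gap}.

The proof of Theorem~\ref{thm:sup} rests on two facts about the Hadamard
parametrix of $L$ on the universal cover. Its leading coefficient, weighted by
$e^{-\beta t}$, is integrable along the light cone (Lemma~\ref{lem:int}). Its
other coefficients are bounded by the leading one times a polynomial
(Lemma~\ref{lem:tame}). The parametrix can therefore be used for all times at
once. It does not depend on $\tau$, and the frequency enters only through a
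final integration by parts. Apart from basic Riemannian geometry, we quote only
the usual description of unstable Jacobi fields and the fundamental solutions
of the flat wave operator. Section~\ref{sec:energy} is not needed for
Theorem~\ref{thm:gap}.

Several of these ideas have earlier sources. The use of the Hadamard parametrix
on the universal cover goes back to B\'erard \cite{Ber}, whose exponential
bounds on the coefficients restrict it to logarithmic times. Jakobson and
Polterovich \cite{JP} related its leading term to the pressure of half the
unstable Jacobian. The work closest to ours in method is that of Bonthonneau
\cite{Bon} on manifolds with cusps: he approximates Eisenstein series by
summing a WKB expansion over the fundamental group, in a half-plane determined
by such a pressure. Lemma~\ref{lem:int} is the easy half of the equality
between pressure and critical exponent \cite{Man,PPS}, and we prove it by
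Manning's counting argument. Lemma~\ref{lem:tame} takes the place of the
polynomial bounds on iterated WKB symbols in \cite{AN,NZ,Sch}.

\section{Classical dynamics and spectral gap}\label{sec:gap}

Write $M=\Gamma\backslash X$, where $X$ is the universal cover, and lift
functions from $M$ to $X$ without changing their names. Fix $y\in X$. The map
$\exp_y$ is a diffeomorphism, so normal coordinates $x\in\R^d$ centred at $y$
are global. In these coordinates we put
\[
r=|x|,\qquad d\mathrm{vol}=\Theta(x)\,dx,\qquad
\alpha(x)=\int_0^1a(sx)\,ds,\qquad w=\Theta^{-1/2}e^{-r\alpha}.
\]
Thus $r$ is the distance to $y$, and $r\alpha$ is the integral of $a$ along the
geodesic from $y$ to $x$. Although these functions depend on $y$, \emph{all
constants below are independent of $y$}.

\subsection{Volume density and topological pressure}

The pressure is used only in the next lemma.

\begin{lem}\label{lem:int}
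For $\beta>\pr$ and $N\ge0$,
\[
\int_X(1+r)^Ne^{-\beta r}w\dvol\le C_{\beta,N}.
\]
\end{lem}

\begin{proof}
Let $r=r(x)\ge1$, and let $\xi_x\in S^*M$ be the initial direction of the
geodesic from $y$ to $x$, projected to $M$. We first show that for an integer
$T\ge1$ with $|T-r|\le1$,
\begin{equation}\label{eq:w}
w(x)\le Cr^{\frac{d-1}2}\exp\sum_{k=0}^{T-1}a^u(\Phi^k\xi_x).
\end{equation}
Take a parallel orthonormal frame normal to this geodesic. Let $A(t)$ and
$Y(t)$ be the matrix solutions of the Jacobi equation such that $A(0)=0$,
$A'(0)=\Id$, $Y(0)=\Id$, and the columns of $Y$ are unstable Jacobi fields.
Then $\det A(r)=r^{d-1}\Theta(x)$. It is classical \cite{Ebe} that $Y$ is
invertible, that $Y'Y^{-1}$ is symmetric and uniformly bounded, and that $d\pi$
is an isomorphism on each fibre of the continuous bundle $E^{u,0}$. Hence
$\det Y(r)$, $\det Y(T)$ and $J^u_T(\xi_x)^{-1}$ are uniformly comparable. We
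have
\[
A(t)=Y(t)\int_0^t\bigl(Y(s)^{\mathsf T}Y(s)\bigr)^{-1}ds,
\]
because the right side solves the Jacobi equation, by the symmetry of
$Y'Y^{-1}$, and has the same initial data as $A$. The integrand is positive
definite, and is at least $c\Id$ on $[0,1]$. So $\det A(r)\ge c'\det Y(r)$, and
$\Theta(x)^{-1}\le Cr^{d-1}J_T^u(\xi_x)$. Since
$J^u_T=\prod_{k<T}J^u_1\circ\Phi^k$, this gives \eqref{eq:w}.

Next fix $\eta\in(0,1]$, at most half the injectivity radius of $M$. Let
$s\ge1$, and let $x_1\ne x_2$ be points of one $\Gamma$-orbit in the shell
$\{s\le r<s+\eta\}$. They are at least $4\eta$ apart, so the unit speed
geodesics from $y$ to $x_1$ and $x_2$ are at least $2\eta$ apart at time $s$.
At some earlier time their distance is exactly $\eta$, and then so is the
distance between their projections to $M$. The directions of the orbit points
in the shell are therefore $(\delta,\lceil s\rceil)$-separated, with $\delta>0$
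independent of $s$, of $y$ and of the orbit.

Choose $\beta'\in(\pr,\beta)$. As $\cZ(T,\delta)$ is nonincreasing in $\delta$,
\eqref{eq:pressure} gives $\cZ(T,\delta)\le Ce^{\beta'T}$. By \eqref{eq:w},
\[
\sum_{x'\in\Gamma x,\ s\le r(x')<s+\eta}w(x')\le Cs^{\frac{d-1}2}e^{\beta's}
\qquad(x\in X).
\]
Multiply by $(1+s)^Ne^{-\beta s}$, sum over $s=1,1+\eta,1+2\eta,\dots$, and
integrate in $x$ over a fundamental domain. This bounds the integral over
$\{r\ge1\}$. The unit ball contributes a bounded amount, since $M$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sup}}

We identify functions on $\R\times X$ with distributions by means of
$dt\dvol$. For a measure or a function $\mu$ we write
$\|\mu\|_\beta=\int e^{-\beta t}\,d|\mu|$. The following proposition is proved
in Section~\ref{sec:parametrix}.

\begin{prop}\label{prop:par}\textbf{\textup{(Integrable parametrix)}}
There are Radon measures $\mu_0,\dots,\mu_{\ell-1}$ and a $C^1$ function $F$ on
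$\R\times X$, all supported in $\Omega=\{r\le t\le r+3\}$, such that
\begin{equation}\label{eq:par}
L\sum_{j<\ell}\pa_t^j\mu_j=\delta_{(0,y)}+F
\end{equation}
and, for every $\beta>\pr$,
\begin{equation}\label{eq:mass}
\|F\|_\beta+\|\pa_tF\|_\beta+\sum_{j<\ell}\|\mu_j\|_\beta\le C_\beta .
\end{equation}
\end{prop}

Let $u\in C^\infty(M)$ and $\Im\tau\ge\beta$, $|\tau|\ge1$. The transpose
$L^{\mathsf T}=\pa_t^2-\Delta-2a\pa_t$ of $L$ satisfies
\[
L^{\mathsf T}(e^{it\tau}u)=e^{it\tau}P(\tau)u .
\]
Take $\theta\in C_c^\infty(\R)$ equal to $1$ near $0$. We may test
\eqref{eq:par} against $\theta(t/T)e^{it\tau}u(x)$, whose support meets
$\Omega$ in a compact set. This function and each of its derivatives are
$O(e^{-\beta t})$ on $\Omega$, uniformly in $T\ge1$. Letting $T\to\infty$, we
obtain by dominated convergence
\[
u(y)=\sum_{j<\ell}(-i\tau)^j\int e^{it\tau}P(\tau)u\,d\mu_j
-\int e^{it\tau}uF\,dt\dvol .
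\]
An integration by parts in $t$ replaces $F$ by $i\tau^{-1}\pa_tF$. Since
$|e^{it\tau}|\le e^{-\beta t}$ on $\Omega$, \eqref{eq:mass} yields
\[
|u(y)|\le C_\beta|\tau|^{\ell-1}\|P(\tau)u\|_{L^\infty}
+C_\beta|\tau|^{-1}\|u\|_{L^\infty}.
\]
The point $y$ is arbitrary, so Theorem~\ref{thm:sup} follows.\qed

\section{Expansion of the waves and decay of the energy}\label{sec:energy}

The passage from Theorem~\ref{thm:sup} to Theorems~\ref{thm:expansion}
and~\ref{thm:energy} uses standard arguments, as in \cite[Section 3]{Sch}.

\subsection{Bounds on the resolvent}

\begin{prop}\label{prop:res}
Let $\beta>\pr$. There are $C,e_0\ge1$ such that for $\Im\tau\ge\beta$ and
$|\tau|\ge e_0$, the inverse $R=P(\tau)^{-1}$ exists and
\[
\|R\|_{L^2\to L^2}\le C|\tau|^{\ell-1},\qquad
\|(\tau-\cB)^{-1}\|_{\cH^\ell\to\cH}\le C .
\]
\end{prop}

\begin{proof}
The operator $P(\tau)$ is elliptic of index zero. By Theorem~\ref{thm:sup} it
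is invertible for large $|\tau|$, and
$\|Rf\|_{L^\infty}\le C|\tau|^{\ell-1}\|f\|_{L^\infty}$ for smooth $f$. Since
$R$ is symmetric for the bilinear pairing $\int_Mfh\dvol$, duality gives the
same bound on $L^1$, and then on all of $L^\infty$. The Riesz--Thorin theorem
gives it on $L^2$.

Pairing $P(\tau)u$ with $\bar u$ shows that
$\|u\|_{H^1}\le C(|\tau|\|u\|_{L^2}+\|P(\tau)u\|_{H^{-1}})$. Using this
inequality, then duality, then the inequality again, we find
\[
\|R\|_{L^2\to H^1}+\|R\|_{H^{-1}\to L^2}\le C|\tau|^{\ell},\qquad
\|R\|_{H^{-1}\to H^1}\le C|\tau|^{\ell+1}.
\]
Consequently
\[
(\tau-\cB)^{-1}=
\begin{pmatrix}\tau^{-1}(\Id+R\Delta)&-R\\ R\Delta&-\tau R\end{pmatrix}
\]
has norm at most $C|\tau|^\ell$ on $\cH$. The second bound now follows from the
identity
\[
(\tau-\cB)^{-1}=\sum_{j<\ell}\tau^{-j-1}\cB^j
+\tau^{-\ell}(\tau-\cB)^{-1}\cB^\ell,
\]
since $\cB^j:\cH^\ell\to\cH$ is bounded for $j\le\ell$.
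\end{proof}

\subsection{Expansion on the eigenvalues}

We prove Theorem~\ref{thm:expansion}. Let $\beta=\pr+\eps$. By
Proposition~\ref{prop:res}, finitely many eigenvalues $\tau_j$ lie in
$\{\Im\tau\ge\beta\}$. Let $\Pi_j$ be their spectral projectors, which have
finite rank and smooth range, and let $\Pi=\sum_j\Pi_j$. The expansion holds
with
\[
\bs u_j(t)=\sum_{k<m_j}\frac{(-it)^k}{k!}(\cB-\tau_j)^k\Pi_j\bs\omega,\qquad
\bs r(t)=e^{-it\cB}(1-\Pi)\bs\omega,
\]
and only $\bs r$ remains to be estimated.

Let $\theta(t)$ now be smooth, equal to $0$ for $t\le0$ and to $1$ for
$t\ge1$. Then $(\pa_t+i\cB)(\theta\bs r)=\bs h$, where $\bs h=\theta'\bs r$ is
supported in $[0,1]$ and
$\|\bs h(t)\|_{\cH^\ell}\le C\|\bs\omega\|_{\cH^\ell}$. Writing
$\widehat{\bs h}(\tau)=\int e^{it\tau}\bs h(t)\,dt$, we have for large
$\Im\tau$
\[
\widehat{\theta\bs r}(\tau)=i(\tau-\cB)^{-1}(1-\Pi)\widehat{\bs h}(\tau).
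\]
The family $(\tau-\cB)^{-1}(1-\Pi):\cH^\ell\to\cH$ is holomorphic near
$\{\Im\tau\ge\beta\}$, and bounded on this half-plane by
Proposition~\ref{prop:res}. The Paley--Wiener and Plancherel theorems give
\[
\int_0^\infty e^{-2\beta t}\|\theta\bs r\|_\cH^2\,dt
\le C\int_0^1e^{-2\beta t}\|\bs h\|_{\cH^\ell}^2\,dt
\le C\|\bs\omega\|_{\cH^\ell}^2 .
\]
The semigroup is bounded for bounded times. This settles the case $t\le2$, and
shows that for $t\ge2$
\[
\|\bs r(t)\|_\cH^2\le C\int_{t-1}^t\|\bs r(s)\|_\cH^2\,ds
\le Ce^{2\beta t}\|\bs\omega\|^2_{\cH^\ell}.
\]
As $\kappa\ge\ell$, the proof is complete.\qed

\subsection{Decay of the energy}

The kernel of $\cB$ is spanned by $(1,0)$. There is no Jordan chain, since
$\cB(u_0,u_1)=(1,0)$ would give $-\Delta u_0=2ia$, whereas $\int_Ma\dvol>0$.
Now $E^{1/2}$ is a continuous seminorm on $\cH$ which vanishes on $(1,0)$. The
estimate of Theorem~\ref{thm:energy} therefore follows from
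Theorem~\ref{thm:expansion}. The finitely many $\tau_j$ with $j\ge1$ lie below
the real axis, so $G>0$, and letting $\eps\to0$ gives
$\rho(\kappa)\ge2\min(G,|\pr|)$. Finally, an eigenvector with eigenvalue
$\tau\ne0$ gives a smooth solution with energy $e^{2t\Im\tau}E(u,0)>0$. Hence
$\rho(\kappa)\le2G$.\qed

\section{Integrable parametrix}\label{sec:parametrix}

It remains to prove Proposition~\ref{prop:par}. We keep the notation of
Section~\ref{sec:gap} and set
\[
\psi=\tfrac12r^2,\qquad Z=\nabla\psi=r\pa_r .
\]

\subsection{The Hadamard ansatz}

Let $W_0,W_1,\dots$ be the Riesz distributions, whose properties are recalled
in Appendix~\ref{sec:app}. They are supported in $\{t\ge r\}$, and inside this
cone $W_k$ is a constant multiple of $(t^2-r^2)^{k-\frac{d-1}2}$. The transport
operator of Hadamard's construction is
\[
\cT=t\pa_t+Z+\tfrac12(Z\log\Theta)+ta .
\]
Since $(Z+1)\alpha=a$, the function
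\[
U=\Theta^{-1/2}e^{-t\alpha}
\]
satisfies $\cT U=0$ and $U(0,y)=1$. Note that $U\le w$ for $t\ge r$. Let
$\tilde Lf=U^{-1}L(Uf)$, and define smooth functions by
\begin{equation}\label{eq:fk}
f_0=1,\qquad f_k(t,x)=-\int_0^1s^{k-1}(\tilde Lf_{k-1})(st,sx)\,ds .
\end{equation}
Then $(t\pa_t+Z+k)f_k=-\tilde Lf_{k-1}$, which is the same as
$(\cT+k)(Uf_k)=-L(Uf_{k-1})$. When we apply $L$ to
\[
K=\sum_{k=0}^dUf_kW_k
\]
using \eqref{eq:Hk} and \eqref{eq:H0}, the sum telescopes:
\begin{equation}\label{eq:LK}
LK=\delta_{(0,y)}+U(\tilde Lf_d)\,W_d .
\end{equation}

\subsection{Growth of the coefficients}

Call a smooth real function $f$ on $X$, depending on $y$, \emph{tame} if for
each $p\ge0$ there is $C_p$, independent of $y$, such that
\[
|\nabla^pf|\le C_p(1+r)^{C_p}.
\]
Here $\nabla$ is the Levi-Civita connection and the norms are Riemannian. As
$M$ is compact, $a$ is tame and each covariant derivative of the curvature is
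bounded.

\begin{lem}\label{lem:tame}
The functions $\psi$ and $\log\Theta$ are tame. If $f$ is smooth, $c\ge1$ is a
constant and $(Z+c)f$ is tame, then $f$ is tame.
\end{lem}

\begin{proof}
If the sectional curvatures lie in $[-b^2,0]$, the Hessian comparison theorem
gives
\begin{equation}\label{eq:hess}
g\le\nabla^2\psi\le(1+br)\,g .
\end{equation}
The Lie derivative of a covariant tensor $S$ of rank $p$ is
\[
(\cL_ZS)(v_1,\dots,v_p)=(\nabla_ZS)(v_1,\dots,v_p)
+\sum_{i=1}^pS(v_1,\dots,\nabla_{v_i}Z,\dots,v_p).
\]
Diagonalizing $\nabla Z=\nabla^2\psi$, we deduce that
$\langle\cL_ZS,S\rangle\ge\frac12Z|S|^2+p|S|^2$. Let $B$ be a closed ball
centred at $y$. At a point where $|S|$ attains its maximum over $B$ we have
$Z|S|^2\ge0$, because $Z$ points outward. Therefore
\begin{equation}\label{eq:max}
\sup_B|S|\le\sup_B|(\cL_Z+c)S|\qquad\text{whenever } p+c\ge1 .
\end{equation}

For $p\ge1$, the Leibniz rule gives
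\begin{equation}\label{eq:leib}
\nabla^p(Zf)=\sum_{I\subset\{1,\dots,p\}}
\langle\nabla_I\nabla\psi,\nabla_{I^c}\nabla f\rangle ,
\end{equation}
where $I$ lists the derivatives that fall on the first factor. Up to the order
of the derivatives of $f$, the term $I=\emptyset$ is $\nabla_Z\nabla^pf$, and
the $p$ terms with $|I|=1$ are the remaining terms of $\cL_Z\nabla^pf$. By the
Ricci identity, reordering $q$ derivatives of $f$ only produces contractions of
derivatives of the curvature with $\nabla^jf$, $j\le q-2$. Here $q\le p+1$. So
the terms with $|I|\le1$ add up to $\cL_Z\nabla^pf$, plus contractions of
$\nabla\psi$ or $\nabla^2\psi$ with derivatives of the curvature and with
$\nabla^jf$, $j<p$.

First take $f=\psi$ and $p\ge3$. The terms with $|I^c|\le1$ are distinct from
those with $|I|\le1$ and have the same sum. All other terms contain only
derivatives of $\psi$ of order less than $p$. Since $Z\psi=2\psi$, we see that
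$(\cL_Z-1)\nabla^p\psi$ is a universal polynomial in the $\nabla^j\psi$, $j<p$,
and the derivatives of the curvature. Induction on $p$, starting from
\eqref{eq:hess} and using \eqref{eq:max} with $c=-1$, shows that $\psi$ is
tame.

Now let $(Z+c)f$ be tame, with $c\ge0$. By \eqref{eq:leib}, for $p\ge1$,
\[
|(\cL_Z+c)\nabla^pf|\le|\nabla^p((Z+c)f)|+C(1+r)^C\sum_{j<p}|\nabla^jf| .
\]
By \eqref{eq:max} and induction on $p$, the function $f$ is tame as soon as
$|f|\le C(1+r)^C$. If $c\ge1$, this last bound is \eqref{eq:max} with $p=0$.
For $f=\log\Theta$ we take $c=0$. Computing $\operatorname{div}Z$ in normal
coordinates gives $Z\log\Theta=\Delta\psi-d$, which is tame, and
\eqref{eq:hess} then gives $0\le\log\Theta\le Cr$.
\end{proof}

Let $\cA$ be the algebra of polynomials in $t$ with tame coefficients. It is
stable under $\pa_t$, $\Delta$ and $(f,h)\mapsto\langle\nabla f,\nabla
h\rangle$. By the lemma, $\alpha$ is tame and
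$\log U=-\frac12\log\Theta-t\alpha$ belongs to $\cA$. Hence $\tilde L$
preserves $\cA$. The integral in \eqref{eq:fk} sends $t^jh(x)$ to $t^jf(x)$,
where $f$ is smooth and $(Z+k+j)f=h$. By the lemma it also preserves $\cA$. We
conclude that
\begin{equation}\label{eq:A}
\log U,\ f_k,\ \tilde Lf_k\in\cA\qquad\text{for all }k\ge0 .
\end{equation}

\subsection{Truncation: proof of Proposition \ref{prop:par}}

Let $\varphi=\varphi_0(t-\sqrt{1+r^2})$, where $\varphi_0$ is smooth, equal to
$1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\varphi=1$ near $(0,y)$,
and $\varphi K$ is supported in $\Omega$. The derivatives of $\varphi$ grow at
most polynomially in $r$, since $\psi$ is tame. By \eqref{eq:LK},
\[
L(\varphi K)=\delta_{(0,y)}+F,\qquad
F=\varphi\,U(\tilde Lf_d)\,W_d+[L,\varphi]K .
\]
On $\Omega$, by \eqref{eq:A}, the functions $Uf_k$, $U\tilde Lf_d$ and each of
their derivatives are bounded by $C(1+r)^Cw$. The distribution $W_d$ is a
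multiple of $\mathbf 1_{t>0}(t^2-r^2)_+^{(d+1)/2}$, so it is a $C^1$ function.
The coefficients of $[L,\varphi]$ are supported where $t^2-r^2\ge1$, and on
that part of $\Omega$ the $W_k$ are smooth with derivatives of polynomial
growth. Thus $F$ is $C^1$, is supported in $\Omega$, and satisfies
\[
|F|+|\pa_tF|\le C(1+r)^Cw .
\]
Since $e^{-\beta t}\le Ce^{-\beta r}$ on $\Omega$, Lemma~\ref{lem:int} bounds
$\|F\|_\beta+\|\pa_tF\|_\beta$.

Finally, write $W_k=\sum_{j<\ell}\pa_t^j\nu_{kj}$ as in \eqref{eq:nu}. By the
Leibniz rule $\varphi K=\sum_{j<\ell}\pa_t^j\mu_j$, where each $\mu_j$ is a
linear combination of measures $\pa_t^q(\varphi Uf_k)\,\nu_{kj'}$. These are
supported in $\Omega$, and their mass over $\{r\le1\}$ is bounded. Over
$\{r\ge1\}$ we integrate first in $t$ and use \eqref{eq:nubound}. This gives
\[
\|\mu_j\|_\beta\le C+C\int_X(1+r)^Ce^{-\beta r}w\dvol,
\]
and Lemma~\ref{lem:int} completes the proof of \eqref{eq:mass}.\qed

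\appendix

\section{Riesz distributions and Hadamard's identities}\label{sec:app}

The material collected here is classical. Let $\chi_+^s(\sigma)$ be
$\sigma_+^s/\Gamma(s+1)$ for $s>-1$, extended to all $s$ by
$(\chi_+^s)'=\chi_+^{s-1}$. It is a positive measure for $s\ge-1$. Let
$\Box=\pa_t^2-\sum\pa_i^2$ on $\R^{1+d}$. By \cite[Section 17.4]{Hor} there are
distributions $W_k$, $k\ge0$, which are supported in $\{t\ge|x|\}$, invariant
under rotations in $x$ and homogeneous of degree $2k+1-d$, such that
\begin{gather*}
W_k=2^{-2k-1}\pi^{\frac{1-d}2}\chi_+^{k-\frac{d-1}2}(t^2-|x|^2)
\quad\text{for }t>0,\qquad\Box W_0=\delta_0,\\
\Box W_k=kW_{k-1},\qquad2\pa_tW_k=tW_{k-1},\qquad
2\pa_iW_k=-x_iW_{k-1}\qquad(k\ge1).
\end{gather*}

Put $m=\ell-1$. For $t>0$ we have $W_k=(2t^{-1}\pa_t)^mW_{k+m}$, and $W_{k+m}$
is a measure because $m-\frac{d-1}2\ge-1$. Moving the derivatives to the left,
we get
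\begin{equation}\label{eq:nu}
W_k=\sum_{j<\ell}\pa_t^j\nu_{kj},\qquad
\nu_{kj}=c_j\,t^{j-2m}\,\mathbf 1_{t>0}W_{k+m}.
\end{equation}
The measure $\nu_{kj}$ is homogeneous of degree $j+2k+1-d>-d-1$, so it has
finite mass near the origin. The identity \eqref{eq:nu} holds across the
origin, since no nonzero distribution supported there is homogeneous of degree
greater than $-d-1$. From $\chi_+^s(t^2-r^2)=(t+r)^s\chi_+^s(t-r)$ we also see
that, for fixed $x$,
\begin{equation}\label{eq:nubound}
\int_{[r,r+3]}|\nu_{kj}(t,x)|\,dt\le C(1+r)^C\qquad\text{if } r=|x|\ge1 .
\end{equation}

We transfer these distributions to $\R\times X$ through normal coordinates, in
the same way as functions: the value on a test function $\phi$ is the Euclidean
pairing with $\Theta\phi$. For smooth $v$, Hadamard's identities are
\begin{align}
L(vW_k)&=(Lv)W_k+\bigl((\cT+k)v\bigr)W_{k-1}&&\text{if }k\ge1,\label{eq:Hk}\\
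L(vW_0)&=(Lv)W_0+v(0,y)\,\delta_{(0,y)}&&\text{if }\cT v=0.\label{eq:H0}
\end{align}
Let us check them in the presence of damping. The Gauss lemma gives
$\sum_jg^{ij}\pa_jW_k=\pa_iW_k$, because $W_k$ is rotation invariant. Since
$\Delta=\Theta^{-1}\sum\pa_i\Theta g^{ij}\pa_j$, it follows that
$L(vW_k)=(Lv)W_k+v\,\Box W_k+VW_k$, where
\[
V=2(\pa_tv+av)\,\pa_t-\sum_i(2\pa_iv+v\,\pa_i\log\Theta)\,\pa_i .
\]
For $k\ge1$ the formulas above give $VW_k=(\cT v)W_{k-1}$, which proves
\eqref{eq:Hk}. If $\cT v=0$, then $V(t^2-r^2)=4\cT v=0$, so $VW_0$ is supported
at the origin. Let $\zeta\in C_c^\infty(\R^{1+d})$ equal $1$ near the origin.
By the homogeneity of $W_0$,
$\langle VW_0,\phi\rangle=\langle VW_0,\zeta(\cdot/\eps)\phi\rangle=O(\eps)$ as
$\eps\to0$. Hence $VW_0=0$, which proves \eqref{eq:H0}.

\end{document}
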